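\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tB}{\widetilde B}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{A sharp inequality for homology groups of\\ Cantor minimal $\Z^d$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

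\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be the transformation groupoid of a minimal action of $\Z^d$ on a Cantor set, where $d\geq2$. We prove that
$2\rank H_{d-2}(\G)\geq(d-1)\rank H_{d-1}(\G)$,
and that equality is attained whenever the rank of $H_{d-1}(\G)$ is a prescribed multiple of $d$.
For $d=2$ we determine all possible Betti numbers.
In particular, the Euler characteristic $\chi$ can be negative.
When this happens, the rational span of the measures of clopen sets contains a number field of degree at least $1-\chi$.
The extremal examples arise from number fields and nilflows.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper concerns the homology groups $H_n(\G)$, in the sense of \cite{CM,Ma12}, of the groupoid $\G=\Z^d\ltimes X$ of a minimal action on a Cantor set.
They are the \v Cech cohomology groups of the suspension, read in reverse order, and so they include the cohomology of repetitive tiling spaces of finite local complexity \cite{SW}.
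Many of them have been computed: see \cite{FHK} for projection tilings, \cite{GPS} for odometers, \cite{CS17} for a subshift with $H_1\cong\Z^2$, and \cite{Ma21} for long exact sequences which compare two related groupoids.
For $d=1$, the values of the invariant were determined by Herman, Putnam and Skau \cite{HPS}.
Giordano, Putnam and Skau have sought a counterpart of this theory for $\Z^2$ (see \cite{BIRS}).
A question which first appears for $d\geq2$ is whether the groups in different degrees can be prescribed independently.

We show that they cannot, and we find the sharp relation between the first two Betti numbers.
Write $b^j$ for the rank of $H_{d-j}(\G)$, that is, for the $j$-th Betti number of the suspension.
The projection to the torus gives the familiar bound $b^j\geq\binom dj$.
Our main result (Theorem \ref{inequality}) is that every minimal system satisfies
\begin{equation}\label{main}
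b^2\geq\frac{d-1}{2}\,b^1.
\end{equation}
No assumption is made on invariant measures, complexity or self-similarity.
Equality occurs in every dimension, with $b^1$ any multiple of $d$.
For $d=2$ the result is complete: a pair $(b^1,b^2)$ comes from a free minimal action if and only if
\[
2\leq b^1\leq2b^2
\]
(Theorem \ref{range}).
This also determines the possible ranks of the $K$-groups of $C(X)\rtimes\Z^2$.
Thus there are planar systems whose Euler characteristic $\chi=1-b^1+b^2$ is arbitrarily negative.
They exist for an arithmetic reason.
We prove that
\[
\chi\geq1-[F:\Q]
\]
for some number field $F$ contained in the rational span of the measures of clopen sets, and that a system with $\chi<0$ has generalized eigenfunctions of every order (Theorem \ref{negative}).
It follows that $\chi\geq0$ for weakly mixing systems and for subshifts of polynomial complexity.

Two examples illustrate the proofs.
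First, take the product of $d-1$ odometers and a minimal $\Z$-system with $b^1=r+1$.
Then $b^1=d+r$ and $b^2=\binom d2+(d-1)r$.
Each of the $r$ extra classes in degree one is the gradient of a height function, and it has $d-1$ independent products with the coordinate classes.
In a general system such products may vanish.
But then the height function is a singular integral of continuous functions, and if one more layer of obstructions vanishes, it is continuous.
By minimality, the class then comes from an eigenfunction.

Second, let $F$ be a real number field of degree $m$, and suppose that the group of eigenvalues is $F^d\subset\R^d$.
It contributes $md$ classes in degree one, while the averages of their products span a space of dimension only $m\binom d2$.
This is the ratio in \eqref{main}.
To realize it, we remove all other classes of degree two by a tower of nilmanifolds.
The remaining difficulty is to make the space totally disconnected without creating new cohomology.
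Theorem \ref{extension} does this.

Several ideas are borrowed from elsewhere.
The link between bounded cocycles and eigenvalues in tiling spaces goes back to Clark and Sadun \cite{CS06}.
Deforming a differential along degree one classes is the method of Green and Lazarsfeld \cite{GL}.
The count in Lemma \ref{count3} is of Golod--Shafarevich type, and the way a number field appears in Section 4 is related to the linear Kneser theorem \cite{HLX}.
Cup products with irrational resonance, as in Example \ref{sqrt2}, appear in \cite{DPS}.
For $d=1$, extensions with prescribed dimension group were constructed by Sugisaki \cite{Su}.
We do not determine the full set of Betti numbers for $d\geq3$.
Our examples have homology of finite rank in the relevant degrees, but it is not finitely generated, and we do not claim that they are subshifts.

Section 2 fixes notation.
Section 3 proves \eqref{main}, and Section 4 treats negative Euler characteristic.
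Section 5, which is independent of these two, constructs Cantor extensions with prescribed homology.
In Section 6 we apply it to nilflows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout the paper $d\geq2$.

\subsection{Homology groups}

A \emph{system} is a continuous action $T$ of $\Z^d$ on a nonempty compact metrizable space $W$.
Maps between systems are continuous and equivariant, and invariant measures are probability measures.
A system is \emph{strictly ergodic} if it is minimal and has only one invariant measure.
The suspension
\[
\Omega_W:=(W\times\R^d)/\bigl((w,s+k)\sim(T^kw,s)\bigr)
\]
carries an action of $\R^d$.
For a discrete abelian group $A$, let $h^j(W,A)$ be the \v Cech cohomology of $\Omega_W$.
Put $h^j(W):=h^j(W,\Z)$ and $b^j:=\dim h^j(W,\Q)$.
These groups turn inverse limits of systems into direct limits.

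Let $e_1,\dots,e_d$ be the standard basis, and put $\nabla_i:=T^{e_i}-1$.
The cohomology of $\Z^d$ with coefficients in a module $M$ is computed by the Koszul complex
\[
K^j(M):=M\otimes\textstyle\bigwedge^j\Z^d,\qquad\delta:=\sum_i\nabla_i\,e_i\wedge{}.
\]
Let $X$ be a totally disconnected system.
We write $C(X,A)$ for the locally constant $A$-valued functions (also when $A=\Q$), and $C(X,\R)$ for all continuous real functions.
Then
\[
h^j(X,A)=H^j(K(C(X,A)))\cong H_{d-j}(\Z^d\ltimes X,A)
\]
(see \cite{FH,Ma12}).
In particular, $h^d(X)$ is the group of coinvariants of $C(X,\Z)$.
The operator $e_i\wedge{}$ induces the cup product with the $i$-th coordinate class, which we also call $e_i$.

A \emph{castle} is a finite partition of $X$ into clopen \emph{levels} $T^kN_i$, $k\in F_i$.
The sets $N_i$ are its bases and the $F_i\subset\Z^d$ are its shapes.
If the action is free, there are castles with arbitrarily invariant shapes \cite[Lemma 6.3]{Ma12}.
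Limits of averages over F\o lner sets are invariant measures.
Hence, if the integrals of a continuous function against all invariant measures lie in an open convex set, so do its averages over the columns $\{T^kx\mid k\in F_i\}$, $x\in N_i$, of such a castle.

\subsection{Eigenvalues}

Let $\mu$ be an invariant measure on a totally disconnected system $X$.
Integrating coefficients gives the Ruelle--Sullivan map \cite{KP}
\[
\tau=\tau_\mu:h^j(X,\Q)\to\textstyle\bigwedge^j\R^d .
\]
It commutes with $e_i\wedge{}$ and is the identity on $\bigwedge^j\Q^d$.
We identify $\bigwedge^d\R^d$ with $\R$.

An eigenfunction with eigenvalue $\lambda\in\R^d$ is a continuous map $f:\Omega_X\to\R/\Z$ such that $f(s\cdot\omega)=f(\omega)+\langle\lambda,s\rangle$.
It defines a class $[f]\in h^1(X)$.
Two eigenfunctions give an equivariant map to a linear flow on the $2$-torus, so the naturality of $\tau$ yields
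\begin{equation}\label{RS}
\tau([f])=\lambda,\qquad\tau([f]\cup[f'])=\lambda\wedge\lambda'.
\end{equation}
Suppose that $X$ is minimal, and let $E\subset h^1(X,\Q)$ be the span of the classes of eigenfunctions.
An eigenfunction with eigenvalue $0$ is constant, so $\tau$ is injective on $E$.
We regard $E$ as a $\Q$-subspace of $\R^d$ containing $\Q^d$.

\begin{lemma}\label{eigen}
Let $X$ be minimal. Suppose that $a\in h^1(X,\Q)$ is represented by a cocycle $z=\delta g+\theta$ with $g\in C(X,\R)$ and $\theta\in\R^d$.
Then $a\in E$. In particular, $a=0$ if $\theta=0$.
\end{lemma}
\begin{proof}
We may assume that $z$ is integer valued.
The function $\phi(x,s):=\langle\theta,s\rangle-g(x)$ satisfies $\phi(x,s+e_i)-\phi(T^{e_i}x,s)=z_i(x)$.
So $\phi$ modulo $\Z$ is an eigenfunction with eigenvalue $\theta$ and class $a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The inequality}
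%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section and the next use the following notation.

\begin{setting}\label{minimal}
Let $X$ be a minimal totally disconnected system with an invariant measure $\mu$.
Put $H^j:=h^j(X,\Q)$.
Let $B\subset C(X,\R)$ be the Banach space of functions with integral zero.
For a function or cochain $z$, put $\bar z:=z-\int z\,d\mu$.
\end{setting}

\subsection{Riesz transforms}

Put $\nabla_i^*:=T^{-e_i}-1$ and $\Delta:=\sum_i\nabla_i^*\nabla_i=\sum_i(2-T^{e_i}-T^{-e_i})$.
If $\Delta g=0$, then the set on which $g$ attains its maximum is closed and invariant, so $g$ is constant.
Thus $\Delta$ is injective on $B$, and $B$ embeds in the localization $B_\Delta:=B[\Delta^{-1}]$.
The complex $K(B_\Delta)$ is acyclic, because the $\nabla_i$ generate the unit ideal of $\R[\Z^d][\Delta^{-1}]$.

Let $\mathcal R$ be the subring of $\R[\Z^d][\Delta^{-1}]$ generated by $\R[\Z^d]$ and the elements $r_{ij}:=\nabla_i^*\nabla_j\Delta^{-1}$.
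It is Noetherian, and
\begin{equation}\label{riesz}
\sum_ir_{ii}=1,\qquad r_{ki}\nabla_j=r_{kj}\nabla_i .
\end{equation}
Define $\tB:=\mathcal RB$, so that $B\subset\tB\subset B_\Delta$.
The next lemma contains all the analysis that we need.

\begin{lemma}\label{smooth}
We have $\nabla_i\tB\subset B$ for every $i$.
\end{lemma}
\begin{proof}
Let $\psi\in\nabla_i\mathcal R$.
Replacing $T^k$ by $e^{\sqrt{-1}\langle k,\xi\rangle}$, we view $\psi$ as a smooth function on $(\R/2\pi\Z)^d\setminus\{0\}$.
Near $0$ the symbol of $\Delta$ is comparable to $\lvert\xi\rvert^2$, so $\lvert\partial^\beta\psi(\xi)\rvert\leq C_\beta\lvert\xi\rvert^{1-\lvert\beta\rvert}$ for all $\beta$.
By a dyadic partition of unity, $\psi$ is a smooth function plus a sum of functions $\psi_n$ which satisfy the same estimates and are supported where $\lvert\xi\rvert$ is comparable to $2^{-n}$.
Integration by parts gives
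\[
\lvert\hat\psi_n(k)\rvert\leq C\,2^{-n}2^{-nd}(1+2^{-n}\lvert k\rvert)^{-d-1},
\]
and hence $\sum_k\lvert\hat\psi_n(k)\rvert\leq C'2^{-n}$.
So $\psi$ has an absolutely convergent Fourier series, whose coefficients are real.
It defines a bounded operator $\Psi=\sum_k\hat\psi(k)T^k$ on $B$.
For large $N$ we have $\Delta^N\psi\in\R[\Z^d]$ and $\Delta^N\Psi g=(\Delta^N\psi)g$.
Therefore $\psi g=\Psi g\in B$ for all $g\in B$.
\end{proof}

\begin{lemma}\label{generic}
Let $\Phi$ be a finite dimensional $\Q$-subspace of $B_\Delta/\tB$.
Let $\Phi'$ consist of those $(\phi_1,\dots,\phi_d)\in\Phi^d$ whose representatives satisfy $\delta(\sum_i\phi_ie_i)\in\delta K^1(\tB)$.
Then $\dim\Phi'\leq\dim\Phi$.
\end{lemma}
\begin{proof}
Let $(\phi_i)\in\Phi'$.
By acyclicity there is $\psi\in B_\Delta$ with $\phi_i=\nabla_i\psi$ in $B_\Delta/\tB$.
So $r_{ki}\phi_j=r_{kj}\phi_i$ by \eqref{riesz}.

The module $\mathcal R\Phi$ has finitely many associated primes.
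For a prime $\mathfrak p$, the vectors $u\in\Q^d$ such that $\sum_iu_ir_{ki}\in\mathfrak p$ for all $k$ form a proper subspace, because $\sum_kr_{kk}=1$.
Choose $u$ outside these subspaces for all the associated primes.
If $\sum_iu_i\phi_i=0$, then every $\phi_j$ is annihilated by all the elements $\sum_iu_ir_{ki}$.
The annihilator of a nonzero element lies in an associated prime, so $\phi_j=0$.
Thus $(\phi_i)\mapsto\sum_iu_i\phi_i$ is injective on $\Phi'$.
\end{proof}

\subsection{Three estimates}

The map $z\mapsto\bar z$ induces homomorphisms $H^j\to H^j(K(\tB))$.
Let $V\subset H^1$ and $U\subset H^2$ be their kernels, and put
\[
V_0:=V\cap\Ker\tau,\qquad U_0:=U\cap\Ker\tau .
\]
Clearly $e_i\cup V\subset U$ and $e_i\cup V_0\subset U_0$.
Choose cocycles $z(a)$ representing $a\in H^1$ and depending linearly on $a$.
Let $f(a)\in B_\Delta$ be the unique solution of $\delta f(a)=\overline{z(a)}$.
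Then $a\in V$ if and only if $f(a)\in\tB$.
For $a_1,\dots,a_d\in H^1$ we have
\begin{equation}\label{primitive}
\sum_je_j\wedge\overline{z(a_j)}=-\delta\Bigl(\sum_jf(a_j)e_j\Bigr).
\end{equation}

We estimate $H^1/V$, $V/V_0$ and $V_0$ in turn.
Infinite dimensions are allowed in the statements.

\begin{lemma}\label{count1}
$\dim H^2/U\geq(d-1)\dim H^1/V$.
\end{lemma}
\begin{proof}
Let $V'\subset H^1$ be finite dimensional with $V'\cap V=0$.
Then $f$ maps $V'$ isomorphically onto a subspace $\Phi$ of $B_\Delta/\tB$.
By \eqref{primitive}, it maps the kernel of
\[
(V')^d\to H^2/U,\qquad(a_j)\mapsto\sum_je_j\cup a_j
\]
into $\Phi'$.
By Lemma \ref{generic}, this kernel has dimension at most $\dim V'$.
\end{proof}

\begin{lemma}\label{count2}
$\dim U/U_0\geq\frac{d-1}2\dim V/V_0$.
\end{lemma}
\begin{proof}
Let $\Lambda\subset\tau(V)\subset\R^d$ be a $\Q$-subspace of finite dimension $n$.
The map $(\lambda_j)\mapsto\sum_je_j\wedge\lambda_j$ sends $\Lambda^d$ into $\tau(U)$.
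Its kernel $S$ consists of the symmetric matrices whose rows lie in $\Lambda$.

Let $\Lambda_k$ (resp.\ $\Lambda_k'$) be the set of vectors in $\Lambda$ whose first (resp.\ last) $k$ coordinates vanish.
If the first $k$ rows of a matrix in $S$ vanish, the next row lies in $\Lambda_k$.
Hence $\dim S\leq\sum_{k=0}^{d-1}\dim\Lambda_k$, and likewise for $\Lambda'_k$.
Since $\Lambda_k\cap\Lambda'_{d-k}=0$, adding the two inequalities gives $2\dim S\leq2n+(d-1)n$.
So the image has dimension at least $dn-(d+1)n/2=(d-1)n/2$.
\end{proof}

For $V_0$ the cup products may all vanish, and we have to use secondary products as well.

\begin{lemma}\label{count3}
$(d-1)\dim U_0+\dim H^2/U\geq\binom d2\dim V_0$.
\end{lemma}
\begin{proof}
We may assume that the left-hand side is finite.
Let $V'\subset V_0$ have finite dimension $n$, and put
\[
Q_1:=\Bigl\{(a_j)\in(V')^d\Bigm|\sum_je_j\cup a_j=0\Bigr\}.
\]
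Then $\dim Q_1=dn-s$ for some $s\leq\dim U_0$.
For $\ell=(a_j)\in Q_1$ choose $b(\ell)\in K^1(C(X,\Q))$, linearly in $\ell$, so that $\delta b(\ell)=\sum_je_j\wedge z(a_j)$.
By \eqref{primitive} and acyclicity, there is a unique $\phi(\ell)\in B_\Delta$ with
\begin{equation}\label{second}
\delta\phi(\ell)=\overline{b(\ell)}+\sum_jf(a_j)e_j .
\end{equation}
If $\phi(\ell)\in\tB$, then Lemma \ref{smooth} shows that every $f(a_j)$ lies in $B$.
As $\tau(a_j)=0$, Lemma \ref{eigen} gives $\ell=0$.
So $\phi$ maps $Q_1$ isomorphically onto a subspace $\Phi$ of $B_\Delta/\tB$.

Consider the symmetric $d\times d$ matrices $(a_{ij})$ with entries in $V'$ whose rows $\ell_i$ all belong to $Q_1$.
They form a space of dimension at least $\binom{d+1}2n-ds$.
For such a matrix, put $w:=\sum_ie_i\wedge b(\ell_i)$.
By symmetry, $\delta w=-\sum_{i,j}e_i\wedge e_j\wedge z(a_{ij})=0$.
By symmetry again and \eqref{second},
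\[
\bar w=-\delta\Bigl(\sum_i\phi(\ell_i)e_i\Bigr).
\]
Let $Q_2$ be the subspace of matrices for which $[w]\in U$.
The map $(a_{ij})\mapsto(\phi(\ell_i))_i$ embeds $Q_2$ in $\Phi'$.
Therefore Lemma \ref{generic} gives
\[
\binom{d+1}2n-ds-\dim H^2/U\leq\dim Q_2\leq\dim Q_1=dn-s,
\]
which is the required inequality.
\end{proof}

\begin{theorem}\label{inequality}
Let $\G$ be the transformation groupoid of a minimal action of $\Z^d$ on a totally disconnected compact metrizable space, where $d\geq2$.
Then
\[
\rank H_{d-2}(\G)\geq\frac{d-1}2\rank H_{d-1}(\G).
\]
In particular, if $H_{d-2}(\G)$ has finite rank, then so does $H_{d-1}(\G)$.
\end{theorem}
\begin{proof}
Put $s_1:=\dim U_0$ and $s_2:=\dim H^2/U$.
Since $d\geq2$, Lemmas \ref{count3} and \ref{count1} give
\[
s_1+s_2\geq\frac{(d-1)s_1+s_2}d+\frac{s_2}2\geq\frac{d-1}2\bigl(\dim V_0+\dim H^1/V\bigr).
\]
Adding the inequality of Lemma \ref{count2}, we obtain $b^2\geq\frac{d-1}2b^1$.
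\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Negative Euler characteristic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we keep Setting \ref{minimal} and assume that $d=2$ and $b^2<\infty$.
Then $b^1<\infty$ by Theorem \ref{inequality}, and $\chi:=1-b^1+b^2$ is defined.

We introduce formal variables $y_1,y_2$ and deform the Koszul differential to
\[
\delta_y:=\sum_i(\nabla_i+y_i)\,e_i\wedge{}\qquad\text{on }K(M)[[y]].
\]
A power series is written $g=\sum_\alpha g_\alpha y^\alpha$, and $g_\alpha:=0$ when $\alpha$ has a negative entry.
With continuous coefficients, the deformed complex has no cohomology in degree one.

\begin{lemma}\label{vanishing}
Every $\delta_y$-cocycle $z\in K^1(C(X,\R))[[y]]$ equals $\delta_yg$ for some $g\in C(X,\R)[[y]]$.
\end{lemma}
\begin{proof}
The integral of $z$ is a cocycle in the Koszul complex of $y_1,y_2$ over $\R[[y]]$, so it is a coboundary.
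We may therefore assume that $z$ has coefficients in $B$.
The element $\sum_i\nabla_i^*(\nabla_i+y_i)$ acts invertibly on $B_\Delta[[y]]$, and so $z=\delta_yg$ for some $g\in B_\Delta[[y]]$.
Thus
\begin{equation}\label{recursion}
\nabla_ig_\alpha+g_{\alpha-e_i}\in B\qquad\text{for all $i$ and $\alpha$}.
\end{equation}
Let $\{i,j\}=\{1,2\}$.
Modulo $\tB$, \eqref{riesz} and \eqref{recursion} give
\[
r_{ii}g_\alpha\equiv-r_{ii}\nabla_jg_{\alpha+e_j}=-r_{ij}\nabla_ig_{\alpha+e_j}\equiv r_{ij}g_{\alpha+e_j-e_i}.
\]
By iteration, $r_{ii}^{\alpha_i+1}g_\alpha\in\tB$.
Since $r_{11}+r_{22}=1$, we get $g_\alpha\in\tB$ for all $\alpha$.
Now \eqref{recursion} for $\alpha+e_1$ and Lemma \ref{smooth} show that $g_\alpha\in B$.
\end{proof}

Put $S:=\Q[[y]]$.
By the homological perturbation lemma (see \cite{Cr}), there is a complex
\begin{equation}\label{model}
S\longrightarrow H^1\otimes S\stackrel{\partial}{\longrightarrow}H^2\otimes S
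\end{equation}
with an $S$-linear homotopy equivalence $\iota$ to $(K(C(X,\Q))[[y]],\delta_y)$.
Modulo $(y)$, the map $\iota$ chooses representing cocycles.
Modulo $(y)^2$, the differential of \eqref{model} is the cup product with $y_1e_1+y_2e_2$.
Note that
\begin{equation}\label{rank}
\rank_S\Ker\partial\geq b^1-b^2=1-\chi .
\end{equation}

\begin{lemma}\label{lines}
For every nonzero $\lambda\in E$ we have $\dim_\Q(E\cap\R\lambda)\geq1-\chi$.
\end{lemma}
\begin{proof}
Let $u\in\Ker\partial$ be nonzero, and let $P(y)$ be its homogeneous part of lowest degree.
Then $(y_1e_1+y_2e_2)\cup P(y)=0$.
By Lemma \ref{vanishing}, $\overline{\iota(u)}=\delta_yg$ with $g\in B[[y]]$.
As $\delta$ is injective on $B$, the series $g$ has no terms of degree less than $\deg P$.
Comparing terms of degree $\deg P$ and using Lemma \ref{eigen}, we see that the coefficients of $P$ lie in $E$.
By \eqref{RS}, it follows that $P(\lambda)\in E\cap\R\lambda$ for all nonzero $\lambda\in\Q^2$.

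The polynomials $P$ span a $\Q[y]$-module of the same rank as $\Ker\partial$, because the quotients of $H^1\otimes S$ and $H^1\otimes\Q[y]$ by these two modules have equal dimensions modulo each power of $(y)$.
By \eqref{rank}, the assertion therefore holds for $\lambda$ in a nonempty Zariski open subset of $\Q^2$.
It is an upper bound for the rank of the $\Q$-linear map $\det(\lambda,\cdot)$ on $E$, hence a closed condition.
So it holds for all nonzero $\lambda\in\Q^2$.

In general, we may assume that $\lambda$ is the eigenvalue of an eigenfunction $f_1$.
Choose an eigenfunction $f_2$ whose eigenvalue $\lambda'$ is not parallel to $\lambda$.
The set $X':=\{f_1=f_2=0\}\subset\Omega_X$ is locally a graph over $X$, so it is totally disconnected.
The lattice dual to $\Z\lambda+\Z\lambda'$ acts minimally on $X'$, and $\Omega_{X'}=\Omega_X$ after a linear change of coordinates in $\R^2$.
The coordinate classes of $X'$ are $\lambda$ and $\lambda'$, so the previous case applies.
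\end{proof}

\begin{theorem}\label{negative}
Let $X$ be a minimal totally disconnected $\Z^2$-system with $b^2<\infty$.
\begin{enumerate}
\item There is a number field $F\subset\R$ such that $\chi\geq1-[F:\Q]$ and $F\subset\tau_\nu(H^2)$ for every invariant measure $\nu$.
\item If $\chi<0$, then for every $j\geq1$ there is a continuous function $u:X\to\R/\Z$ such that $\nabla_1^ju$ is an irrational constant.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)
Let $P\subset\R$ be the $\Q$-span of $\det(E,E)$.
It contains $1$, and it lies in $\tau_\nu(H^2)$ by \eqref{RS}.
Let $O\subset E$ be the Zariski open set of those $\lambda$ for which $\det(\lambda,\cdot):E\to P$ has maximal rank.
For $\lambda\in O$, put
\[
F_\lambda:=\{t\in\R\mid t\det(\lambda,E)\subset\det(\lambda,E)\}.
\]
This is a number field, since $\det(\lambda,E)$ is nonzero and finite dimensional.

If $A$ has maximal rank in a linear space of linear maps and $A'$ belongs to that space, then $A'$ sends the kernel of $A$ into the image of $A$.
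Otherwise $A+\ep A'$ would have larger rank for small $\ep$.
So, if $t\lambda\in E$, then $t\det(\lambda,\lambda')=-\det(\lambda',t\lambda)$ lies in $\det(\lambda,E)$ for all $\lambda'\in E$.
That is, $E\cap\R\lambda\subset F_\lambda\lambda$.
Lemma \ref{lines} gives $[F_\lambda:\Q]\geq1-\chi$.

All $F_\lambda$ lie in the finitely generated field generated by $P$, and that field contains only finitely many number fields.
Hence $F_\lambda$ equals one field $F$ for all $\lambda$ in a Zariski dense subset of $E$.
This subset spans $E$, so $FP\subset P$.
As $1\in P$, we get $F\subset P$.

(2)
By \eqref{rank}, $\Ker\partial$ has rank at least two, so \eqref{model} is not exact in the middle.
Take a $\delta_y$-cocycle $z\in K^1(C(X,\Q))[[y]]$ which is not a coboundary.
By Lemma \ref{vanishing}, $z=\delta_yg$ with $g\in C(X,\R)[[y]]$.
Choose $\alpha$ of minimal degree with $g_\alpha\notin C(X,\Q)$.
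Then $\nabla_1g_\alpha,\nabla_2g_\alpha\in C(X,\Q)$, so a multiple of $g_\alpha$ is invariant modulo $\Z$.
By minimality, $g_\alpha\in\theta+C(X,\Q)$ for a constant $\theta$, which must be irrational.
Modulo $C(X,\Q)$ we have $\nabla_1g_{\beta+e_1}\equiv-g_\beta$ for all $\beta$, and hence $\nabla_1^jg_{\alpha+je_1}\equiv(-1)^j\theta$.
A suitable nonzero integer multiple of $g_{\alpha+je_1}$ gives $u$.
\end{proof}

\begin{corollary}
Let $X$ be a minimal totally disconnected $\Z^2$-system.
Then $b^1\leq b^2+1$ in each of the following cases.
\begin{enumerate}
\item The rational span of the measures of clopen sets, for some invariant measure, contains no irrational algebraic number.
\item All eigenvalues are rational, as for weakly mixing systems and Toeplitz systems.
\item $X$ is a subshift, and the number of its $n\times n$ patterns is bounded by a polynomial in $n$.
\end{enumerate}
\end{corollary}
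\begin{proof}
We may assume $b^2<\infty$.
Case (1) follows from Theorem \ref{negative} (1), and case (2) from Lemma \ref{lines}.

For (3), suppose $\chi<0$.
Let $j\geq2$, and take $u$ with $\nabla_1^ju=\theta$ irrational.
The map $x\mapsto(\nabla_1^iu(x))_{0\leq i<j}$ intertwines $T^{e_1}$ with a skew product on $(\R/\Z)^j$ which is minimal \cite{Fu}, so this map is onto.
Hence, for each $c\in[0,1/2]$, there is $x$ with
\[
u(T^{ke_1}x)=c\tbinom k{j-1}+\theta\tbinom kj\qquad(k\geq0).
\]
The sequence $\binom k{j-1}$, $k\geq j-1$, starts at $1$ and grows by a factor of at most $j$ in each step.
So two values of $c$ at distance at least $1/\binom n{j-1}$ give sequences which differ by at least $1/(2j)$ for some $k\leq n$.
Since $u$ is uniformly continuous, the number of $n\times n$ patterns is at least a constant times $n^{j-1}$.
As $j$ is arbitrary, this contradicts the hypothesis.
\end{proof}

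%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cantor extensions with prescribed homology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to arbitrary $d\geq2$.
The aim of this section is to replace a strictly ergodic system $W$, which may be connected, by a Cantor extension whose homology is completely controlled.

\subsection{Codings}

Let $\sigma$ denote the shift, and order $\Z^d$ lexicographically.
Let $A$ be a finite or profinite alphabet, and let $\psi,\psi':Y\to A^{\Z^d}$ be maps of systems.
Write $\psi_{\leq k}(y)$ for the configuration which agrees with $\psi'(y)$ at the sites $\leq k$ and with $\psi(y)$ elsewhere.
Define $\psi_{<k}(y)$ in the same way.
For a locally constant function $c$ on $A^{\Z^d}$, put $g_k[c]:=c\circ\psi_{\leq k}-c\circ\psi_{<k}$.
Only finitely many $g_k[c]$ are nonzero, and
\begin{equation}\label{telescope}
c\circ\psi'-c\circ\psi=\sum_kg_k[c],\qquad g_k[c\circ\sigma^l]=g_{k-l}[c]\circ T^l .
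\end{equation}

\begin{definition}
Take finite closed covers $(C_{n,a})_{a\in A_n}$, $n\in\N$, of a system $W$, among which there are covers of arbitrarily small mesh.
The system
\[
Z:=\Bigl\{(w,(x_n)_n)\in W\times\prod_nA_n^{\Z^d}\Bigm|T^kw\in C_{n,x_n(k)}\text{ for all }n,k\Bigr\}
\]
is called a \emph{coding} of $W$.
\end{definition}

The symbols determine $w$, so $Z$ is a totally disconnected subsystem of $(\prod_nA_n)^{\Z^d}$.
Each fibre of the projection $\pi:Z\to W$ is a product over the sites $k$.

\begin{lemma}\label{descent}
Let $Z$ be a coding of $W$ and let $M$ be an abelian group.
The map $\pi^*:h^j(W,M)\to h^j(Z,M)$ is an isomorphism for $j<d$.
For $j=d$ it is injective, and its image is the equalizer of the two maps $h^d(Z,M)\to h^d(Z\times_WZ,M)$.
\end{lemma}
\begin{proof}
Let $Y$ be totally disconnected, and let $\psi,\psi':Y\to Z$ satisfy $\pi\psi=\pi\psi'$.
Then $\psi_{\leq k}$ and $\psi_{<k}$ take values in $Z$.
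By \eqref{telescope}, the module homomorphism $\psi'^*-\psi^*:C(Z,M)\to C(Y,M)$ factors through $\bigoplus_{k\in\Z^d}C(Y,M)$, on which $\Z^d$ permutes the summands freely.
This induced module has no cohomology below degree $d$.
Hence $\psi^*=\psi'^*$ on $h^j$ for $j<d$.

The $(p+1)$-fold fibre product $Z^{[p]}$ of $Z$ over $W$ is again a coding.
So for $j<d$ any two maps $Z^{[p]}\to Z^{[q]}$ over $W$ agree on $h^j$, and the cosimplicial group $p\mapsto h^j(Z^{[p]},M)$ is constant.
Cohomological descent for the proper surjection $\Omega_Z\to\Omega_W$ \cite[Section 5.3]{De} gives a spectral sequence
\[
E_1^{p,j}=h^j(Z^{[p]},M)\Longrightarrow h^{p+j}(W,M).
\]
We have shown that $E_2^{p,j}=0$ for $p>0$ and $j<d$.
Thus $h^j(W,M)=E_2^{0,j}$ for $j\leq d$.
\end{proof}

Suppose that $W$ has a unique invariant measure.
We define $\tau$ on $h^j(W)$ by pulling back to a totally disconnected extension and using any invariant measure there.
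The result is independent of these choices, since any two of them can be joined over $W$.

\begin{setting}\label{base}
Let $W$ be a free strictly ergodic system with invariant measure $\mu$, and assume that $h^{d+1}(W)$ is torsion free.
Put $H:=h^d(W)$.
Let $Z$ be the coding given by the closures of the members of finite open covers $\U_1,\U_2,\dots$ whose mesh tends to zero.
\end{setting}

Note that $W$ has no isolated points, and that $\mu$ is nonatomic with full support.

\subsection{Colourings}

In this subsection we fix a finite open cover $\U=(U_a)_{a\in A}$ of $W$, and a function $c:A^{\Z^d}\to\Z^s$ which depends only on the sites in $Q_r:=[-r,r]^d$.
The letter $Y$ denotes a totally disconnected system with a map to $Z$, and $\pi:Y\to W$ is the composition.

A configuration or finite pattern $x$ is \emph{admissible} at $w$ if $T^kw\in U_{x(k)}$ for all of its sites $k$.
A \emph{colouring} of $Y$ is a map $\psi:Y\to A^{\Z^d}$ such that $\psi(y)$ is admissible at $\pi(y)$.
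This is the same as a clopen partition $(Y_a)_a$ with $\pi(Y_a)\subset U_a$, so colourings exist.
We want to know which classes $[c\circ\psi]\in h^d(Y)^s$ can be obtained.

A \emph{switch} is a pair $(x,x')$ of configurations which are admissible at the same point and differ exactly at the origin.
Its \emph{charge} is $\sum_k(c(\sigma^kx')-c(\sigma^kx))$.
Let $L\subset\Z^s$ be the subgroup generated by all charges.
For an abelian group $M$, we write $M\otimes L$ for the image of this tensor product in $M^s$.

\begin{lemma}\label{kappa}
There is $\kappa\in H^s$ such that $[c\circ\psi]-\pi^*\kappa\in h^d(Y)\otimes L$ for every $Y$ and every colouring $\psi$ of $Y$.
\end{lemma}
\begin{proof}
Let $\psi,\psi'$ be colourings of $Y$.
By \eqref{telescope}, $c\circ\psi'-c\circ\psi$ has the same class as $\sum_lg_0[c\circ\sigma^l]$.
Each value of this function is zero or a charge.
So the class of $c\circ\psi$ in $h^d(Y,\Z^s/L)$ does not depend on $\psi$.
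Applying this to $Z\times_WZ$ and using Lemma \ref{descent}, we see that for $Y=Z$ this class comes from $h^d(W,\Z^s/L)$.
The latter group is $H\otimes(\Z^s/L)$, because $h^{d+1}(W)$ is torsion free.
Lift the class to $\kappa\in H^s$.
For general $Y$, pull back a colouring of $Z$.
\end{proof}

Fix switches whose charges $\lambda_1,\dots,\lambda_p$ are distinct and generate $L$ as a monoid.
This is possible because reversing a switch negates its charge.
Their restrictions to $Q_{2r}$ are distinct patterns over the alphabet $A\times A$, which we call the \emph{switch patterns}.
They are admissible for the cover $(U_a\cap U_{a'})_{(a,a')}$.

\begin{definition}
A \emph{model} is a Borel map $m:W\to A\times A$ such that $m(w)=(a,a')$ implies $w\in U_a\cap U_{a'}$, and such that each switch pattern occurs with positive probability in the configuration $(x_w,x'_w):=(m(T^kw))_k$.
Its \emph{mean} is $\int c(x_w)\,d\mu(w)\in\R^s$.
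\end{definition}

Near the mean of a model, the congruence in Lemma \ref{kappa} is the only obstruction.

\begin{lemma}\label{exact}
Let $\bar c$ be the mean of a model.
Then $\bar c\in\tau(\kappa)+\R L$, and there is $\ep>0$ with the following property.
Suppose that $t\in h^d(Y)^s$ satisfies $t-\pi^*\kappa\in h^d(Y)\otimes L$ and $\lvert\tau_\nu(t)-\bar c\rvert<\ep$ for all invariant measures $\nu$ on $Y$.
Then $t=[c\circ\psi]$ for some colouring $\psi$ of $Y$.
\end{lemma}
\begin{proof}
Choose compact subsets of the level sets of the model which cover all of $W$ except a set of arbitrarily small measure.
Their preimages in $Y$ can be enlarged to a clopen partition subordinate to $(U_a\cap U_{a'})$.
This gives a pair of colourings $(\psi_0,\psi_0')$.
Every invariant measure $\nu$ projects to $\mu$.
So, uniformly in $\nu$, the vector $\tau_\nu([c\circ\psi_0])$ is as close to $\bar c$ as we wish, and the frequencies of the switch patterns are as close as we wish to those in the model.
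With Lemma \ref{kappa}, this proves the first assertion.

Let $\eta>0$ be less than the probability of each switch pattern in the model.
Let $C>0$ be such that each $\lambda\in L$ can be written as $\sum_jn_j\lambda_j$ with integers $0\leq n_j\leq C\lvert\lambda\rvert$.
Put $\ep:=\eta/(2C)$.
Choose $(\psi_0,\psi_0')$ so that, for all $\nu$, we have $\lvert\tau_\nu([c\circ\psi_0])-\bar c\rvert<\ep$ and all switch patterns have frequency greater than $\eta$.
By Lemma \ref{kappa}, $t-[c\circ\psi_0]=[\ell]$ for some $\ell\in C(Y,L)$, and $\lvert\int\ell\,d\nu\rvert<2\ep$.

Take a castle with sufficiently invariant shapes, and refine it so that $\ell$ and the occurrences of the switch patterns are constant on levels.
In a tower of shape $F$, the sum of $\ell$ over a column has norm at most $2\ep\#F$.
So it equals $\sum_jn_j\lambda_j$ with $0\leq n_j\leq\eta\#F$.
At least $\eta\#F$ levels of this tower show the $j$-th switch pattern, and we select $n_j$ of them.
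Let $Y_j$ be the union of the selected levels over all towers.
Then $\sum_j[1_{Y_j}]\lambda_j=[\ell]$.

Define $\psi(y)(0)$ to be $\psi_0'(y)(0)$ on $\bigcup_jY_j$ and $\psi_0(y)(0)$ elsewhere.
The two components of a switch pattern differ only at its centre, so two occurrences in an orbit are more than $2r$ apart.
Hence the changes affect $c$ independently, and each contributes its charge.
Thus $[c\circ\psi]=[c\circ\psi_0]+[\ell]=t$.
\end{proof}

\subsection{Construction of the extension}

We now apply Lemma \ref{exact} repeatedly, in an intertwining argument.

\begin{theorem}\label{extension}
Let $W$ and $H$ be as in Setting \ref{base}.
Let $D\supset H$ be a countable abelian group such that $D/H$ is torsion free.
Let $\rho:D\to\R$ be a homomorphism with dense image which extends $\tau$.
Then there is a free strictly ergodic Cantor system $X$ with a factor map $\pi:X\to W$ satisfying the following.
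\begin{enumerate}
\item $\pi^*:h^j(W)\to h^j(X)$ is an isomorphism for $j<d$.
\item There is an isomorphism $\eta:D\to h^d(X)$ such that $\eta|H=\pi^*$ and $\tau\circ\eta=\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
Enumerate $D$.
We construct subgroups $H=D_1\subset D_2\subset\cdots$ with union $D$ and $D_n/H$ finitely generated, codings $Z_n$ of $W$, maps $\psi_n:Z_{n+1}\to Z_n$ over $W$, and injective homomorphisms $\eta_n:D_n\to h^d(Z_n)$ extending $\pi^*$.

\paragraph{Step 1}
We define $Z_n$ and $\eta_n$, given $D_n$ and a tolerance $\ep_n>0$.
As $D_n/H$ is free, we can write $D_n=H\oplus\Z u_1\oplus\dots\oplus\Z u_q$.
Put $u:=(u_1,\dots,u_q)$.
Let $N\subset Z$ be the union of the bases of a castle with large shapes.
Then there is $\beta>0$ such that $3\beta\leq\nu(N)\leq\ep_n$ for all invariant measures $\nu$ on $Z$.
Using a castle with much larger shapes, choose $f^0\in C(Z,\Z^q)$ with $\lvert\int f^0d\nu-\rho(u)\rvert\leq\beta$ for all $\nu$, in the maximum norm.
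It suffices to put the integer part of $\#F\cdot\rho(u)$ on the base of each tower of shape $F$.
Define
\[
Z_n:=Z\times(\{-1,0,1\}^q)^{\Z^d},\qquad f(z,v):=f^0(z)+1_N(z)v(0),
\]
and $\eta_n(u_i):=[f_i]$.
The system $Z_n$ is a coding, with one additional cover consisting of copies of $W$.

We have $\lvert\int f\,d\nu-\rho(u)\rvert\leq2\ep_n$ for all invariant measures $\nu$ on $Z_n$.
So, by taking $\ep_n$ small, we can make all the $\tau_\nu\circ\eta_n$ uniformly close to $\rho$ on any given finite subset of $D_n$.
Measures for which $v$ is a constant configuration give integrals of $f$ which affinely span $\R^q$.
Since $\pi^*$ is injective on $H$ by Lemma \ref{descent}, it follows that $\eta_n$ is injective.

\paragraph{Step 2}
Suppose that $Z_1,\dots,Z_n$ and $\psi_1,\dots,\psi_{n-1}$ are given.
We enumerate the clopen subsets of each $Z_i$ when it is constructed.
Let $c=(c_1,\dots,c_s)$ consist of $f_1,\dots,f_q$, followed by the indicator functions of the preimages in $Z_n$ of the first $n$ clopen subsets of each of $Z_1,\dots,Z_n$.
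Choose $n'$ so that $c$, $f^0$ and $1_N$ depend only on $v$ and on the symbols of $\U_1,\dots,\U_{n'}$.
Let $\U$ be the common refinement of these covers, with $v$ included in the alphabet $A$.
Extend these functions to locally constant functions on $A^{\Z^d}$, keeping indicator functions $\{0,1\}$-valued and keeping the formula for $f$.

Choosing the remaining symbols arbitrarily, we see that admissible configurations lift to $Z_n$, and that every colouring of a system $Y$ lifts to a map $Y\to Z_n$ over $W$.
Let $L$ and $\kappa$ be as in Section 5.2.
Every orbit of $Z$ meets $N$, and changing $v$ at such a site produces unit charges in the first $q$ coordinates.
So the projection $L\to\Z^q$ is onto.
Let $L_0$ be its kernel.

Next we choose a model.
List the switch patterns.
For each indicator function $c_j$ which equals $1$ at some admissible configuration $x$, add the pattern $(x,x)|Q_{2r}$ to the list.
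For the $i$-th pattern on the list, choose a nonempty open set $O_i\subset W$ at all of whose points it is admissible.
By freeness, we can arrange that the sets $T^kO_i$, $k\in Q_{2r}$, are all disjoint and have total measure less than $\beta$.
On $T^kO_i$, let $m$ be the symbol of the $i$-th pattern at $k$.
Outside these towers, let $m$ be any admissible Borel choice of diagonal symbols with $v=0$.

Now $\int f(x_w)\,d\mu$ differs from $\rho(u)$ by at most $2\beta$.
The points outside the towers with $1_N(x_w)=1$ form a set of measure at least $2\beta$.
By changing the coordinates of $v$ to $\pm1$ on suitable Borel subsets of this set, we make the difference zero.
The mean $\bar c$ of the resulting model has first $q$ coordinates $\rho(u)$.
Moreover $\bar c_j>0$ for each indicator function $c_j$ which is not zero on all admissible configurations.
Let $\ep$ be given by Lemma \ref{exact}.

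\paragraph{Step 3}
Since $L\to\Z^q$ is onto, there is $\gamma\in\kappa+D\otimes L$ whose first $q$ coordinates are $u$.
By Lemma \ref{exact}, $\bar c-\rho(\gamma)$ lies in $\R L$, and hence in $\R L_0$.
As $\rho(D)$ is dense, we may add an element of $D\otimes L_0$ to $\gamma$ so that
\[
\lvert\bar c-\rho(\gamma)\rvert<\ep/2,\qquad\rho(\gamma_j)>0\ \text{ whenever }\bar c_j>0 .
\]
Choose $D_{n+1}\supset D_n$ so that it contains the $n$-th element of $D$ and $\gamma-\kappa\in D_{n+1}\otimes L$.
Apply Step 1 with $\ep_{n+1}$ so small that every $\tau_\nu\circ\eta_{n+1}$ is within $\ep/2$ of $\rho$ on $\gamma$, and within $1/n$ of $\rho$ on the first $n$ elements of $D$.
Lemma \ref{exact}, with $Y=Z_{n+1}$ and $t=\eta_{n+1}(\gamma)$, gives a colouring.
Lift it to $\psi_n:Z_{n+1}\to Z_n$.
Then
\begin{equation}\label{intertwine}
\psi_n^*[c_j]=\eta_{n+1}(\gamma_j)\qquad(1\leq j\leq s).
\end{equation}
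In particular, $\psi_n^*\circ\eta_n=\eta_{n+1}|D_n$.

\paragraph{Step 4}
Let $X$ be the inverse limit of the $Z_n$.
It is a totally disconnected extension of $W$, hence free, and (1) follows from Lemma \ref{descent}.
The maps $\eta_n$ combine to an injection $\eta:D\to h^d(X)$.
Every clopen subset of $X$ is defined by some $c_j$ at some stage, so $\eta$ is surjective by \eqref{intertwine}.
The choice of the tolerances gives $\tau_\nu\circ\eta=\rho$ for every invariant measure $\nu$ on $X$.
So there is only one such measure.

Finally, consider a clopen set defined by $c_j$.
If $c_j$ vanishes on all admissible configurations, the set is empty.
Otherwise its measure is $\rho(\gamma_j)>0$.
Thus the unique invariant measure has full support, and $X$ is minimal.
Being infinite, $X$ is a Cantor set.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples: nilflows and number fields}
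%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Nilflows}

For a $\Q$-subspace $\Lambda\subset\R^d$, let $\Lambda\wedge\Lambda\subset\bigwedge^2\R^d$ be the $\Q$-span of the products of its elements.
It is a quotient of $\bigwedge^2_\Q\Lambda$, and may be much smaller.
We construct a system whose second cohomology is exactly this quotient.

\begin{proposition}\label{nil}
Let $\Lambda$ be a countable $\Q$-subspace of $\R^d$ containing $\Q^d$.
There is a free strictly ergodic system $W$ such that $h^j(W)$ is a $\Q$-vector space for all $j\geq1$, and $\tau$ gives isomorphisms
\[
h^1(W)\cong\Lambda,\qquad h^2(W)\cong\Lambda\wedge\Lambda .
\]
\end{proposition}
\begin{proof}
Write $\Lambda$ as an increasing union of finite dimensional subspaces $\Lambda_n\supset\Q^d$, $n\geq1$.
Let $R_n\subset\bigwedge^2_\Q\Lambda_n^*$ be the annihilator of the kernel of $\bigwedge^2_\Q\Lambda_n\to\bigwedge^2\R^d$.
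Let $\g_n$ be the quotient of the free Lie algebra over $\Q$ on $\Lambda_n^*$ by the ideal generated by $R_n$ and by all elements of degree $n+2$.
Restriction of functionals gives graded surjections $\g_{n+1}\to\g_n$.
The coordinate functions on $\Lambda_n$ are vectors $v_1,\dots,v_d\in\Lambda_n^*\otimes\R$.
We have $v_i\wedge v_j\in R_n\otimes\R$, so these vectors commute in $\g_n\otimes\R$.

Let $G_n$ be the simply connected Lie group of $\g_n\otimes\R$.
Choose lattices $\Gamma_n\subset\exp\g_n$ inductively so that, for $l>n$, the image of $\Gamma_l$ lies in every subgroup of $\Gamma_n$ of index at most $l$.
Put
\[
\Omega:=\varprojlim G_n/\Gamma_n,
\]
and let $s\in\R^d$ act by left translation by $\exp(\sum_is_iv_i)$.
Each $\lambda\in\Lambda$ defines a homomorphism $G_n\to\R$, which is integer valued on $\Gamma_n$ for large $n$.
So it gives an eigenfunction on $\Omega$ with eigenvalue $\lambda$.
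Since $\Q^d\subset\Lambda$, the action is free.
The eigenfunctions for $e_1,\dots,e_d$ identify $\Omega$ with the suspension of their common zero set $W$.

Choose $s$ with $\langle\lambda,s\rangle\neq0$ for all nonzero $\lambda\in\Lambda$.
The flow in the direction $s$ is minimal on the maximal torus quotient of each $G_n/\Gamma_n$.
By Green's theorem \cite{AGH,Pa}, it is minimal and uniquely ergodic on $G_n/\Gamma_n$.
Hence $W$ is strictly ergodic.

A class of positive degree in the mod $p$ cohomology of a finitely generated nilpotent group vanishes on some subgroup of finite index (such groups are good in the sense of \cite[I.2.6]{Se}).
Thus $h^j(W,\Z/p)=0$ for $j\geq1$ and all primes $p$, and so $h^j(W)$ is a $\Q$-vector space.
By Nomizu's theorem \cite{No},
\[
h^j(W)=\varinjlim H^j(\g_n,\Q)\qquad(j\geq1).
\]
In particular, $h^1(W)=\Lambda$.
By Hopf's formula, $H^2(\g_n,\Q)$ is dual to the space of minimal relations of $\g_n$, so it is concentrated in weights $2$ and $n+2$.
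The connecting maps preserve weights, and therefore kill the part of weight $n+2$.
The part of weight $2$ consists of cup products and equals $(\bigwedge^2_\Q\Lambda_n)/R_n^\perp=\Lambda_n\wedge\Lambda_n$.
By \eqref{RS}, these identifications are given by $\tau$.
\end{proof}

\subsection{Betti numbers}

Combining the proposition with Theorem \ref{extension}, we can prescribe the first two cohomology groups together.

\begin{theorem}\label{realization}
Let $\Lambda$ be a countable $\Q$-subspace of $\R^d$ containing $\Q^d$.
If $d=2$, let $D$ be any countable subgroup of $\R$ containing $\Lambda\wedge\Lambda$.
If $d\geq3$, put $D:=\Lambda\wedge\Lambda$.
Then there is a free strictly ergodic Cantor $\Z^d$-system $X$ for which $\tau$ gives isomorphisms
\[
H_{d-1}(\Z^d\ltimes X)\cong\Lambda,\qquad H_{d-2}(\Z^d\ltimes X)\cong D .
\]
\end{theorem}
\begin{proof}
The system $W$ of Proposition \ref{nil} is as in Setting \ref{base}.
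The group $H=h^d(W)$ is divisible, and $\tau(H)\supset\Q$.
If $d=2$, then $H=\Lambda\wedge\Lambda$ and $D/H$ is torsion free, so we apply Theorem \ref{extension} to $D$.
If $d\geq3$, we apply it to $H$ itself.
\end{proof}

For $d=2$ the condition on $D$ cannot be removed, since the averages of products of eigenvalue classes are given by \eqref{RS}.
We can now show that Theorems \ref{inequality} and \ref{negative} are sharp.

\begin{theorem}\label{range}
\begin{enumerate}
\item Let $n,b\in\N\cup\{\infty\}$.
There is a free minimal Cantor $\Z^2$-system whose groupoid $\G$ satisfies $\rank H_1(\G)=n$ and $\rank H_0(\G)=b$ if and only if $2\leq n\leq2b$.
\item Let $d\geq2$ and $n\geq d$.
The least value $\beta$ of $b^2$ among free minimal Cantor $\Z^d$-systems with $b^1=n$ satisfies
\[
\binom d2\frac nd\leq\beta\leq\binom d2\Bigl\lceil\frac nd\Bigr\rceil .
\]
In particular, $\beta=(d-1)n/2$ when $d$ divides $n$.
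\item Let $F\subset\R$ be a number field.
Let $D\subset\R$ be a finite dimensional $F$-subspace which contains $1$ and contains no number field of larger degree.
For the free strictly ergodic Cantor $\Z^2$-systems with $\tau:H_0(\G)\cong D$, the possible ranks of $H_1(\G)$ are exactly
\[
2,\,3,\,\dots,\,\dim_\Q D+[F:\Q].
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The necessity in (1) and the lower bound in (2) follow from Theorem \ref{inequality} and $b^1\geq d$.
The upper bound in (3) follows from Theorem \ref{negative} (1).

For existence, we apply Theorem \ref{realization} to a subspace $\Lambda\supset\Q^d$ of the required dimension.
In (1), choose a real algebraic field $F$ of degree $b$, and take $\Lambda\subset F^2$ and $D=F$.
In (2), choose a real number field $F$ of degree $\lceil n/d\rceil$ and take $\Lambda\subset F^d$.
Then $\Lambda\wedge\Lambda\subset\bigwedge^2_FF^d$, which has dimension $\binom d2[F:\Q]$ over $\Q$.
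When $d=2$, we use $D=\Lambda\wedge\Lambda$ here.
In (3), take $\Lambda\subset De_1+Fe_2$, so that $\Lambda\wedge\Lambda\subset D$.
\end{proof}

For a free action of $\Z^2$, the groups $K_0$ and $K_1$ of $C(X)\rtimes\Z^2$ are isomorphic to $H_0(\G)\oplus H_2(\G)$ and $H_1(\G)$ (see \cite{Ma26}).
In the minimal case $H_2(\G)\cong\Z$, and we obtain the following.

\begin{corollary}
For free minimal actions of $\Z^2$ on the Cantor set, the pairs of ranks of the $K$-groups of $C(X)\rtimes\Z^2$ are exactly those satisfying
\[
2\leq\rank K_1\leq2\rank K_0-2 .
\]
\end{corollary}

\begin{example}\label{sqrt2}
Let $F=\Q(\sqrt2)$, $\Lambda=F^2$ and $D=F$.
The Lie algebras $\g_n$ are the nilpotent quotients of
\[
\langle p_1,p_2,q_1,q_2\mid[p_1,q_1]+2[p_2,q_2]=0,\ [p_1,q_2]+[p_2,q_1]=0\rangle,
\]
and the flow is generated by the commuting vectors $p_1+\sqrt2\,p_2$ and $q_1+\sqrt2\,q_2$.
The resulting groupoid has
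\[
H_n(\G)\cong\begin{cases}\Q^2&n=0\\ \Q^4&n=1\\ \Z&n=2\\0&n\geq3,\end{cases}
\]
so that $\chi=-1$.
For comparison, the octagonal tiling is governed by the same field, and its homology groups are $\Z^9$, $\Z^5$ and $\Z$ \cite[Section 6.2]{Ma21}.
\end{example}

\end{document}
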